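\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The ground state energy and the Fermi sea\\ of the dilute dipolar Fermi gas in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spin-polarized fermions in the plane with the dipolar repulsion $2r_*|x|^{-3}$, without any cut-off. We prove that in the thermodynamic limit the ground state energy per particle is
\[
\frac{k_F^2}{2}\Big(1+\frac{128}{45\pi}\,g+\frac14\,g^2\log(cg)+O(g^{2+1/50})\Big),\qquad g=k_Fr_*\to0,
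\]
as predicted by Lu and Shlyapnikov, and we compute $c=1.426\ldots$ in closed form. We obtain the corresponding expansion for anisotropic repulsions of the same homogeneity, such as moderately tilted dipoles. For these we also show that the momentum distribution of every ground state fills, up to $o(g)$, an explicit Fermi sea that is deformed at order $g$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ identical spinless fermions move on the torus $\Lambda=[-L/2,L/2]^2$. Their Hamiltonian is the quadratic form on $\bigwedge^NL^2(\Lambda)$ given by
\begin{equation}\label{eq:H}
H_N=-\sum_{i=1}^N\Delta_{x_i}+\sum_{i<j}\sum_{n\in\mathbb Z^2}V(x_i-x_j+nL).
\end{equation}

\begin{assumption}\label{ass}
$V(x)=2r_*\,w(x/|x|)\,|x|^{-3}$, where $r_*>0$ and $w$ is a smooth, strictly positive function on the unit circle with $w(-e)=w(e)$.
\end{assumption}

Dipoles perpendicular to the plane correspond to $w=1$, and $r_*$ is then the usual dipolar length. Dipoles tilted by an angle $\vartheta$ correspond to $w=1-3\sin^2\vartheta\cos^2\phi$, where $\phi$ is the polar angle. This is covered when $\sin^2\vartheta<1/3$. We are interested in the energy density
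\[
e(\rho)=\lim_{L\to\infty,\ N/L^2\to\rho}\frac{E_L(N)}{L^2},\qquad E_L(N)=\inf\operatorname{spec}H_N .
\]
We do not use the existence of this limit: all statements about $e(\rho)$ are proved for both the upper and the lower limit. Put $k_F=\sqrt{4\pi\rho}$. For given $w$, the only dimensionless parameter is $g=k_Fr_*$, and the dilute regime is $g\to0$.

Dilute Fermi gases with short-range forces are by now well understood. For particles with spin, the first interaction term was found in two and three dimensions by Lieb, Seiringer and Solovej \cite{LSS}. In three dimensions the error was then reduced in \cite{FGHP,Gia}, and the next term, predicted by Huang and Yang \cite{HY}, was established in \cite{GHNS1,GHNS2}. Its planar analogue is known as an upper bound \cite{HSS}. For spinless fermions, Lauritsen and Seiringer \cite{LS1,LS2} proved that the planar energy per particle is $k_F^2(\frac12+\frac14a^2k_F^2+o(a^2k_F^2))$, where $a$ is the $p$-wave scattering length.

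The dipolar gas lies outside this theory. Its $p$-wave scattering length is infinite, all odd partial waves contribute at leading order, and the potential is not integrable at the origin. Motivated by experiments with polar molecules, Lu and Shlyapnikov \cite{LuS} used Fermi liquid theory to predict that, for $w=1$,
\begin{equation}\label{eq:LS}
e(\rho)=2\pi\rho^2\Big(1+\frac{128}{45\pi}\,g+\frac14\,g^2\log(cg)+o(g^2)\Big),\qquad c\approx1.43 .
\end{equation}
This is the counterpart of the Huang--Yang formula for dipoles. It was compared with Monte Carlo data in \cite{MG}; see \cite{LKK} for further perturbative work. To our knowledge, not even the term linear in $g$ has been proved.

A second prediction is that anisotropic dipolar forces deform the Fermi surface. It comes from Hartree--Fock theory \cite{MSP,YSIM,LMS}, and the effect was observed in a three-dimensional gas \cite{Aik}. Such a deformation contributes the anomalous second-order energy of Kohn and Luttinger \cite{KL}. For short-range forces, the motion of the Fermi surface has been controlled order by order in perturbation theory \cite{FST}.

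We prove \eqref{eq:LS}, determine $c$ exactly, and extend the expansion to all $V$ in Assumption \ref{ass}. We also derive the deformation of the Fermi sea for the true ground state.

Several ingredients come from earlier work. Trial states generated by an operator that creates two particle-hole pairs were used in \cite{FGHP,LS2}, and with exact energy denominators in \cite{GHNS1}. From Giacomelli \cite{Gia} we take the removal of a thin shell around the Fermi surface: the denominators become regular, and the omitted terms are controlled by the kinetic energy because the fermionic fields in the shell have small norm. Our lower bound completes squares in the potential and kinetic energies, in the spirit of \cite{FS,CHN,GHNS2}.

Two further observations let us treat the dipolar potential. First, the zero-energy scattering matrix between odd waves is the Fourier transform of a measure of mass $O(g|\log g|)$, as soon as one side has bounded momenta. In two dimensions this controls the many-body errors up to logarithms, and it needs neither radial symmetry nor fast decay. Second, the singular core can be handled in the upper bound by discarding particles that come too close to each other. No Jastrow factor and no localization into boxes is needed.

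\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:main} states the results and defines the objects used in the proofs. Section \ref{sec:bounds} contains the basic estimates. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}. Section \ref{sec:coef} evaluates the coefficients, and Section \ref{sec:sea} treats the momentum distribution.

\section{Main results}\label{sec:main}

Write $w=\sum_{n\in\mathbb Z}w_ne^{2in\phi}$.

\begin{theorem}[Energy asymptotics]\label{thm:energy}
Under Assumption \ref{ass}, as $g\to0$,
\begin{equation}\label{eq:main}
e(\rho)=2\pi\rho^2\Big(1+\frac{128\,w_0}{45\pi}\,g+\frac14\sum_{n\in\mathbb Z}\frac{|w_n|^2}{(2n+1)^2}\,g^2\log g+A(w)\,g^2+O(g^{2+1/50})\Big),
\end{equation}
with the constant $A(w)$ of \eqref{eq:A}. For $w=1$ one has $A=\frac14\log c$, where
\begin{equation}\label{eq:c}
c=2\exp\Big(3\gamma+\frac76-\frac{60+42\,\zeta(3)-16\,\mathbf G}{3\pi^2}\Big)=1.426\ldots
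\end{equation}
Here $\gamma$ is Euler's constant and $\mathbf G$ is Catalan's constant.
\end{theorem}

The second result needs some notation. Let $F$ be the closed unit disc, $s_k(x)=\sin(k\cdot x)$, and $\int_p=(2\pi)^{-2}\int dp$. The first Born amplitudes are
\[
t_1(k)=2\int_{\R^2}\frac{w\,s_k^2}{|x|^3}=\pi\int_{S^1}w(e)\,|k\cdot e|\,de,\qquad
T_1(k',k)=2\int_{\R^2}\frac{w\,s_{k'}s_k}{|x|^3}=t_1\Big(\frac{k'+k}2\Big)-t_1\Big(\frac{k'-k}2\Big).
\]
Thus $|T_1|\le C\min(|k|,|k'|)$. The function $S(p)=2\int_{q\in F}t_1((p-q)/2)$ is Lipschitz. Let $\bar S$ be its mean over the unit circle, and set
\[
\varsigma(p)=S(p/|p|)-\bar S,\qquad \varsigma(0)=0,\qquad F_g=\{p:\ |p|^2\le1-g\,\varsigma(p)\}.
\]
The set $F_g$ has the same area as $F$. Let $a_p^*,a_p$, $p\in(2\pi/L)\mathbb Z^2$, be the creation and annihilation operators of plane waves.

\begin{theorem}[Deformation of the Fermi sea]\label{thm:sea}
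Let Assumption \ref{ass} hold and let $g$ be small. Let $\psi_L$ be normalized $N$-particle states with $N/L^2\to\rho$ and
\[
\langle\psi_L,H_N\psi_L\rangle\le E_L(N)+L^2\rho^2g^{2+1/50}.
\]
Then
\[
\limsup_{L\to\infty}\frac1N\sum_p\big|\langle\psi_L,a_p^*a_p\psi_L\rangle-\one_{F_g}(p/k_F)\big|\le Cg^{1+1/100}.
\]
For tilted dipoles, $F_g=\{|p|^2\le1+\frac{16}{15\pi}\,g\sin^2\vartheta\cos2\phi\}$.
\end{theorem}

\begin{remark}
For tilted dipoles, $F_g$ is an ellipse up to $O(g^2)$. The fraction of particles with $|p|>k_F$ is therefore $\frac{16}{15\pi^2}g\sin^2\vartheta+O(g^{1+1/100})$. Theorem \ref{thm:sea} is an $L^1$ statement. It does not assert that the momentum distribution has a jump.
\end{remark}

\subsection{Conventions and second quantization}

By scaling we take $k_F=1$, so that $\rho=1/4\pi$ and $V=2gw|x|^{-3}$. Constants depend only on $w$, and $g$ is small. We let $L\to\infty$ at fixed $g$, and $o(1)$ refers to this limit. In finite volume, $\int_p$ means $L^{-2}\sum_p$. We write $\langle p\rangle=1+|p|$ and fix
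\begin{equation}\label{eq:par}
\kappa=|\log g|,\quad \eta=g\kappa,\quad \delta=g^{1/24},\quad \ell=g\delta,\quad \eps=g\kappa^2\delta^{-5},\quad \cE=g^{2+1/50}.
\end{equation}
Note that $\sqrt\delta\,g^2\kappa^n=O(\cE)$ for every $n$.

Four momenta $p',q',p,q$ always satisfy $p'+q'=p+q$, and
\[
k=\frac{p-q}2,\quad k'=\frac{p'-q'}2,\quad \xi_p=|p|^2-1,\quad D=\xi_{p'}+\xi_{q'}-\xi_p-\xi_q=2(|k'|^2-|k|^2).
\]
A \emph{kernel} is a real function $v(p',q';p,q)$ that is odd under $p\leftrightarrow q$ and under $p'\leftrightarrow q'$. We use the operators
\[
a(x)=\frac1L\sum_pe^{ip\cdot x}a_p,\qquad \mathbb K=\sum_p|p|^2a_p^*a_p,
\]
\[
\mathbb V[v]=\frac1{2L^2}\sum v\,a_{p'}^*a_{q'}^*a_qa_p,\qquad \Psi[f]=\frac1{L^2}\sum_{p,q}f(p,q)\,a_qa_p .
\]
For a state $\Gamma$ with expectation $\langle\cdot\rangle$, let $\|O\|_\Gamma=\langle O^*O\rangle^{1/2}$. We have $a(-x/2)a(x/2)=i\Psi[s_k(x)]$. Hence, in a translation invariant state, the periodization of an even potential $W\ge0$ has energy per area
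\begin{equation}\label{eq:pot}
\frac12\int_{\R^2}W(x)\,\|\Psi[s_k(x)]\|_\Gamma^2\,dx .
\end{equation}
For integrable $W$, the interaction operator is $\mathbb V[v]$ with $v=\int Ws_{k'}s_k$.

Let $\Omega$ be the Slater determinant of the plane waves in $F$. Put $c_p=a_p$ for $p\notin F$ (particles) and $c_p=a_p^*$ for $p\in F$ (holes), so that $c_p\Omega=0$. Normal ordering with respect to the $c_p$, denoted by colons, gives
\begin{equation}\label{eq:wick}
\mathbb V[v]=L^2\int_{p,q\in F}v(p,q;p,q)+\sum_p\Sigma(p)\,{:}a_p^*a_p{:}+{:}\mathbb V[v]{:}\,,\qquad \Sigma(p)=2\int_{q\in F}v(p,q;p,q).
\end{equation}

If a function $f$ of the momenta is the Fourier transform of a finite measure, $\|f\|_A$ denotes the total variation of that measure. This norm dominates $\|f\|_\infty$, is submultiplicative, and is invariant under affine changes of variables. By Cauchy--Schwarz and Plancherel, a function of at most six real variables that is supported in a ball of fixed radius satisfies
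\begin{equation}\label{eq:sob}
\|f\|_A\le C\|f\|_{C^4}.
\end{equation}
Fix $h\in C_c^\infty(\R^2;[0,1])$ with $h=1$ for $|p|\le4$ and $h=0$ for $|p|\ge5$. Put $M=h(p)h(q)$ and $M'=h(p')h(q')$.

\subsection{The scattering problem}

We compare $V$ with the bounded potentials
\[
W_0=\frac{2gw}{\max(|x|,\ell)^3},\qquad W_-=(1-g^2)W_0,\qquad W_+=W_0+7\ell^{-2}\one_{|x|\le2\ell}.
\]
They satisfy $\|W\|_1\le C/\delta$ and $\|W\|_\infty\le Cg^{-2}\delta^{-3}$. We also fix radial Lipschitz functions $\theta_0,\theta_1$ with $\theta_0^2+\theta_1^2=1$, $\theta_0=0$ for $|x|\le\ell$, $\theta_1=0$ for $|x|\ge2\ell$, and $|\nabla\theta_0|^2+|\nabla\theta_1|^2\le3\ell^{-2}$.

Let $\mathcal H$ be the space of real odd functions in $H^1_{\rm loc}(\R^2)$ with square integrable gradient. An odd function has no radial Fourier mode, so Hardy's inequality $\|\omega/|x|\|_2\le\|\nabla\omega\|_2$ holds on $\mathcal H$. In particular, odd test functions are dense in $\mathcal H$. For $W\in\{V,W_0,W_\pm\}$ define
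\begin{equation}\label{eq:t}
t_W(k)=\inf_{\omega\in\mathcal H}\int\big(2|\nabla\omega|^2+W(s_k-\omega)^2\big).
\end{equation}
For the three bounded potentials let $\omega_k$ be the minimizer, $f_k=s_k-\omega_k$, and $\tau_k=Wf_k=-2\Delta\omega_k$. Set
\[
T(k',k)=\int s_{k'}\tau_k,\qquad K(k',k)=2\int\nabla\omega_{k'}\cdot\nabla\omega_k .
\]
The equation for $\omega_k$ shows that $T$ is symmetric and that
\begin{equation}\label{eq:TK}
T(k,k)=t_W(k),\qquad \int Wf_{k'}f_k=T(k',k)-K(k',k),\qquad K(k,k)=\int_{k'}\frac{T(k',k)^2}{2|k'|^2}.
\end{equation}

Sections \ref{sec:lower} and \ref{sec:upper} show that $e(\rho)=e_*+O(\cE)$, where
\begin{equation}\label{eq:estar}
e_*=\frac1{8\pi}+\int_{p,q\in F}t_V(k)+g^2(\mathcal I-\mathcal D),
\end{equation}
\[
\mathcal I=\int_{p,q\in F}\int_{p'}T_1(k',k)^2\Big(\frac1{2|k'|^2}-\frac{\one_{p',q'\notin F}}D\Big),\qquad \mathcal D=\frac1{16\pi^2}\int_{S^1}\varsigma^2 .
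\]
The term $\mathcal I$ describes Pauli blocking. The term $\mathcal D$ is the gain from the deformation: since $\int_p=(8\pi^2)^{-1}\int d\xi\,d\phi$,
\begin{equation}\label{eq:def}
\int_p(\xi_p+g\varsigma)(\one_{F_g}-\one_F)=-g^2\mathcal D .
\end{equation}

\subsection{The quasi-bosonic operator}

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Set
\[
\chi_\pm(p)=\chi(\pm\xi_p/\delta),\qquad \cX=\chi_+(p')\chi_+(q')\chi_-(p)\chi_-(q).
\]
Fix a radial Schwartz probability density whose Fourier transform is nonnegative and supported in the unit disc. Let $j$ be its rescaling to length $g^4$. Then $0\le\hat j\le1$, $\|\hat j\|_A=1$, $1-\hat j(k)\le Cg^8|k|^2$, and $\hat j(k)=0$ for $|k|\ge g^{-4}$.

A kernel $v$ is \emph{admissible} if $\|v\|_A\le C\eta$ and $v$ vanishes unless all four momenta have length at most $2g^{-4}$. To such a kernel we associate
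\begin{equation}\label{eq:B}
b=\frac{\cX v}D,\qquad B=\mathbb V[b].
\end{equation}
The operator $B$ is quartic in the $c_p^*$. It does not involve momenta with $|\xi_p|\le\delta$, and $[\mathbb K,B]=\mathbb V[\cX v]$.

\section{Useful bounds}\label{sec:bounds}

\begin{lemma}[Scattering estimates]\label{lem:scat}
Let $W\in\{W_0,W_\pm\}$, $|k|\le10$ and $k'\in\R^2$. Then
\begin{itemize}
\item[(a)] $K(k,k)+\int W\omega_k^2\le Cg^2\kappa$ and $\|\tau_k\|_2\le g^{-1}$;
\item[(b)] $|T(k',k)|\le C\eta\min(1,|k'|^{1/2})$ and $|T(k',k)-gT_1(k',k)|\le Cg^2\kappa(|k'|+|k'|^{1/2})$;
\item[(c)] $|t_W(k)-t_V(k)|\le C\delta g^2\kappa$.
\end{itemize}
Moreover, as functions of all the momenta,
\begin{equation}\label{eq:wiener}
\|MT\|_A+\|M(T-K)\|_A\le C\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $d(x)=\min(|x|,|x|^{1/2})$. Direct computation gives
\begin{equation}\label{eq:d}
|s_{k'}|\le(|k'|+|k'|^{1/2})\,d,\qquad \int Wd\le C\eta,\qquad \||x|Wd\|_2^2\le Cg^2\kappa .
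\end{equation}
By Hardy's inequality,
\[
2\|\nabla\omega_k\|_2^2+\int W\omega_k^2=\int Ws_k\omega_k\le\||x|Ws_k\|_2\|\nabla\omega_k\|_2 .
\]
Also $\|\tau_k\|_2^2\le\|W\|_\infty t_W(k)$, and $t_W(k)\le\int Ws_k^2\le Cg$. This proves (a).

Let $\mathcal G(x,y)\ge0$ be the symmetric integral kernel of $\int_0^\infty e^{-t(-2\Delta+W)}dt$. Along any path $X_t$ one has $\int_0^\infty W(X_t)\exp(-\int_0^tW(X_s)ds)\,dt\le1$. The Feynman--Kac formula therefore gives
\begin{equation}\label{eq:markov}
\int\mathcal G(x,y)W(y)\,dy\le1 .
\end{equation}
As $\nu\downarrow0$, the functions $(-2\Delta+W+\nu)^{-1}Ws_k$ form a minimizing family for \eqref{eq:t}, so they converge to $\omega_k$ in $\mathcal H$. By dominated convergence,
\begin{equation}\label{eq:omega}
\omega_k(x)=\int\mathcal G(x,y)W(y)s_k(y)\,dy .
\end{equation}
It follows that $|T(k',k)|\le2\min(\int W|s_k|,\int W|s_{k'}|)$. With \eqref{eq:d}, this is the first bound in (b). For the second, write
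\[
T-gT_1=\int(W-V)s_{k'}s_k-\int Ws_{k'}\omega_k .
\]
The first integral is $O(g\ell|k'|+g^2\int W_0|s_{k'}|)$. The second is bounded by $\||x|Ws_{k'}\|_2\|\nabla\omega_k\|_2$. Now use \eqref{eq:d} and (a).

We have $\|s_{k'}(y)\|_A\le1$, and \eqref{eq:sob} gives $\|Ms_k(y)\|_A\le C\min(|y|,1)$. Hence \eqref{eq:markov} and \eqref{eq:omega} yield
\[
\|f_{k'}(x)\|_A\le2,\qquad \int\|M\tau_k(x)\|_A\,dx\le C\int W(y)\min(|y|,1)\,dy\le C\eta .
\]
Since $T=\int s_{k'}\tau_k$ and $T-K=\int f_{k'}\tau_k$, this proves \eqref{eq:wiener}.

For (c), monotonicity gives $(1-g^2)t_{W_0}\le t_{W_-}\le t_{W_0}\le\min(t_V,t_{W_+})$. Let $\omega$ be the minimizer for $W_0$. Since $\ell^{-2}\one_{|x|\le2\ell}\le C\delta W_0$, part (a) implies
\[
\ell^{-2}\int_{|x|\le2\ell}(\omega^2+s_k^2)\le C\delta g^2\kappa .
\]
Using $\omega$ as a trial function, we get $t_{W_+}\le t_{W_0}+C\delta g^2\kappa$. For $V$ we use $\theta_0\omega+(1-\theta_0)s_k$. We have $V\theta_0^2\le W_0$ and $\|\nabla((1-\theta_0)s_k)\|_2\le C\ell$. The IMS formula gives $\|\nabla(\theta_0\omega)\|_2^2\le\|\nabla\omega\|_2^2+C\delta g^2\kappa$. Thus $t_V\le t_{W_0}+C\delta g^2\kappa$ as well.
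\end{proof}

\begin{lemma}[The second-order integral]\label{lem:second}
The integral $\mathcal I$ converges absolutely. For admissible $v$ one has $\int_{p,q,p'}Db^2\le C\eta^2\kappa$. For $W=W_\pm$,
\[
\int_{p,q\in F}\Big(t_W(k)+K(k,k)-\int_{p'}\frac{(\cX\hat j(k')T)^2}D\Big)=\int_{p,q\in F}t_V(k)+g^2\mathcal I+O(\cE).
\]
\end{lemma}

\begin{proof}
For $p,q\in F$ and $p',q'\notin F$, $D$ is the sum of the four numbers $|\xi|$. The measure $\int_p$ has constant density in the variable $\xi$. Hence $1/D$ is locally integrable on this region, and its integral over $|p'|\le2g^{-4}$ is $O(\kappa)$. This gives the bound on $\int Db^2$.

The part of the last integral where one momentum has $|\xi|\le2\delta$ is $O(\delta\kappa)$. To see this, use $D\ge|\xi_q|+\xi_{p'}$ if that momentum is $p$, and $D\ge|\xi_p|+|\xi_q|$ if it is $p'$. The other two cases follow by symmetry. So replacing $\cX$ by $\one_{p',q'\notin F}$ costs $O(\eta^2\delta\kappa)$. Next, $(1-\hat j(k')^2)/D\le Cg^8(1+1/D)$. By Plancherel and Lemma \ref{lem:scat}(a), replacing $\hat j$ by $1$ costs $O(g^6)$.

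By \eqref{eq:TK}, the last two terms have now become the integral that defines $\mathcal I$, with $T$ in place of $T_1$. The bracket in that integral is $O(|k'|^{-4})$ at infinity. Its product with $|k'|$ is therefore absolutely integrable. Finally $T_1^2\le C|k'|$, and $|T^2-g^2T_1^2|\le Cg^3\kappa^2|k'|$ by Lemma \ref{lem:scat}(b). Lemma \ref{lem:scat}(c) completes the proof.
\end{proof}

A \emph{packet} is one of the operators
\[
a_{m,z}=\frac1L\sum_ph(p-m)e^{ip\cdot z}a_p,\qquad m\in\mathbb Z^2,\ z\in\R^2,
\]
or its adjoint. Packets have norm at most $C$. A \emph{packet polynomial of mass $\mu$} is an integral of products of packets against a measure of total variation at most $\mu$. Only products of at most eight packets will occur.

\begin{lemma}[Structure of $B$]\label{lem:packet}
Let $v$ be admissible.
\begin{itemize}
\item[(a)] If $O$ is a packet or $O=a(x)$, then $[O,B]$ and $[O,B^*]$ are cubic packet polynomials of mass $C\eps$.
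\item[(b)] Let $R_p=[c_p,B]$. There is a packet polynomial $P$ of mass $C\eps^2$ such that $\int_p|\xi_p|\langle R_p^*R_p\rangle=\langle P\rangle$ in every translation invariant state.
\item[(c)] $\|\cX v\|_A\le C\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a smooth real $\beta$, supported in the unit disc, such that the functions $\beta_m=\beta(\cdot-m)$ satisfy $\sum_m\beta_m^2=1$. On the support of $\cX\beta_m(p')$ we have $D\ge4\delta$, and $D$ is comparable to $|m|^2$ for large $m$. By \eqref{eq:sob},
\begin{equation}\label{eq:cells}
\|\beta_m(p')^2b\|_A+\||\xi_p|^{1/2}\beta_m(p')^2b\|_A+\langle m\rangle^{-1}\||\xi_{p'}|^{1/2}\beta_m(p')b\|_A\le C\eta\delta^{-5}\langle m\rangle^{-2}.
\end{equation}
Only $|m|\le3g^{-4}$ occurs, and the sum of $\langle m\rangle^{-2}$ over this range is $O(\kappa)$. On the same support, $h(p'-m)h(q'+m)h(q)h(p)=1$. Writing $\beta_m^2b=\int e^{i(p\cdot z_1+q\cdot z_2-p'\cdot z_3)}d\mu_m$, we obtain
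\[
B=\frac12\sum_m\int d\mu_m\int_\Lambda dz\;a^*_{m,z+z_3}\,a^*_{-m,z}\,a_{0,z+z_2}\,a_{0,z+z_1},\qquad \sum_m|\mu_m|\le C\eps .
\]
The anticommutator of $O$ with a packet at $z$ is a number. By Poisson summation, its modulus and the integral of its modulus over $z\in\Lambda$ are both at most $C$. This proves (a).

For (b), put
\[
R^{\rm h}=\frac1L\sum_{p\in F}|\xi_p|^{1/2}R_p,\qquad R^{(m)}=\frac1L\sum_{p'\notin F}|\xi_{p'}|^{1/2}\beta_m(p')R_{p'} .
\]
By translation invariance, $P=R^{{\rm h}*}R^{\rm h}+\sum_mR^{(m)*}R^{(m)}$ has the required expectation. Up to signs,
\[
R^{\rm h}=L^{-3}\sum|\xi_p|^{1/2}b\;a^*_{p'}a^*_{q'}a_q,\qquad R^{(m)}=L^{-3}\sum|\xi_{p'}|^{1/2}\beta_m(p')\,b\;a^*_{q'}a_qa_p .
\]
Expand the coefficients in plane waves in the three momenta of the fields. By \eqref{eq:cells}, the results are packet polynomials of mass $C\eps$ and $C\eta\delta^{-5}\langle m\rangle^{-1}$, respectively. Summing the squares proves (b).

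For (c), write $\cX=\chi_-(p)\chi_-(q)-\chi_-(p)\chi_-(q)(1-\chi_+(p')\chi_+(q'))$. The two terms have bounded support in $\R^4$ and $\R^6$, respectively. Thus $\|\cX\|_A\le C\delta^{-4}$.
\end{proof}

For a translation invariant $N$-particle state $\Gamma$ of finite kinetic energy, put
\begin{equation}\label{eq:XY}
n_p=\langle a_p^*a_p\rangle,\qquad \nu_p=\langle c_p^*c_p\rangle=|n_p-\one_F(p)|,\qquad X=\int_p|\xi_p|\nu_p,\qquad Y=(X+g^2)^{1/2}.
\end{equation}
Let $c[f]=L^{-1}\sum_pf(p)c_p$. Then $\|c[f]\|^2=\int_p|f|^2$ and $\|c[f]\|_\Gamma^2=\int_p|f|^2\nu_p$.

\begin{lemma}[Bounds by the kinetic energy]\label{lem:kin}
For large $L$ one has $\int_p\nu_p\le CY$. If $f_1,f_2$ are bounded by $1$ and supported in $|p|\le2g^{-4}$, then
\begin{equation}\label{eq:pair}
\|c[f_1]\|_\Gamma\le CY^{1/2},\qquad \|c[f_1]c[f_2]\|_\Gamma\le C\kappa^{1/2}Y .
\end{equation}
A packet polynomial $P$ of mass $\mu$ satisfies $|\langle P\rangle-\langle\Omega,P\Omega\rangle|\le C\mu Y^{1/2}$.
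\end{lemma}

\begin{proof}
For large $L$, we have $\int_p\one_{|\xi_p|\le y}\le Cy$ for all $y\ge g$. Hence $\int_p\nu_p\le CY+X/Y\le CY$, which also gives the first bound in \eqref{eq:pair}.

Let $I_0$ be the indicator of $|\xi|\le g$, and for $n\ge1$ let $I_n$ be that of $2^{n-1}g<|\xi|\le2^ng$. Only $O(\kappa)$ values of $n$ matter. With $I_{\le n}$ and $I_{<n}$ denoting partial sums,
\[
c[f_1]c[f_2]=\sum_n\big(c[f_1I_{\le n}]\,c[f_2I_n]-c[f_2I_{<n}]\,c[f_1I_n]\big).
\]
In each product the left factor has norm at most $C(2^ng)^{1/2}$. Therefore
\[
\|c[f_1]c[f_2]\|_\Gamma\le Cg+C\sum_{n\ge1}\Big(\int_pI_n|\xi_p|\nu_p\Big)^{1/2}\le C\kappa^{1/2}Y .
\]

Every packet has the form $c[f]+c[f']^*$, where $f,f'$ are bounded by $1$ and have supports of bounded area. Normal order a product of packets. The constant term is its expectation in $\Omega$. Every other term has an annihilation operator on the right or a creation operator on the left, so its expectation is $O((\int_p\nu_p)^{1/2})$.
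\end{proof}

\section{Lower bound}\label{sec:lower}

\noindent\textbf{Ideas of the proof.} A first square replaces $V$ by an admissible kernel. After normal ordering, two non-constant parts of this kernel matter at order $g^2$. The one-body part acts in the shell $|\xi|\le\delta$ and deforms the Fermi sea. The creation of two particle-hole pairs acts outside the shell and is absorbed in a second square. The two effects thus use disjoint parts of the kinetic energy.

In this section $W=W_-$, and $\Gamma$ is an $N$-particle state of finite energy with $N/L^2\to\rho$. Averaging over translations changes neither the energy nor $n_p$, so we assume that $\Gamma$ is translation invariant.

\subsection{The effective interaction}

\begin{proposition}\label{pro:eff}
The symmetric kernel
\begin{equation}\label{eq:v}
v=\big(M\hat j(k')+M'\hat j(k)\big)T-MM'(T-K)
\end{equation}
is admissible, and $\langle H_N\rangle\ge\langle\mathbb K+\mathbb V[v]\rangle$.
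\end{proposition}

\begin{proof}
Admissibility follows from \eqref{eq:wiener} and the supports of $h$ and $\hat j$.

We claim that $W*j\le V$. For a small constant $c_0$ and $|x|\le c_0\ell$, this holds because $V(x)\ge\|W\|_\infty$. For $|x|\ge c_0\ell$, treating $|y|\le|x|/2$ and $|y|>|x|/2$ separately gives
\[
W_0(x-y)\le V(x)\big(1+C|y|/\ell+C|y|^3/\ell^3\big).
\]
Hence $W*j\le(1-g^2)(1+Cg^4/\ell)V\le V$.

Since $j*s_k=\hat j(k)s_k$, Jensen's inequality bounds \eqref{eq:pot} for $V$ from below by
\[
\frac12\int W(x)\,\|\Psi[\hat j(k)s_k(x)]\|_\Gamma^2\,dx .
\]
Apply $\frac12\|O\|_\Gamma^2\ge\operatorname{Re}\langle O^*O'\rangle-\frac12\|O'\|_\Gamma^2$ with $O'=\Psi[Mf_k(x)]$. By \eqref{eq:TK} and translation invariance, the result is $L^{-2}\langle\mathbb V[v]\rangle$.
\end{proof}

\subsection{Reduction to pair creation away from the Fermi surface}

Let $v$ be given by \eqref{eq:v}, let $b$ and $B$ be as in \eqref{eq:B}, and put $Q=\mathbb V[\cX v]$.

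\begin{proposition}\label{pro:red}
For large $L$,
\[
L^{-2}\big|\langle{:}\mathbb V[v]{:}-Q-Q^*\rangle\big|\le C\eta\big(\kappa Y^2+\kappa^{1/2}Y^{3/2}+(\delta\kappa)^{1/2}Y\big).
\]
\end{proposition}

\begin{proof}
Restrict all momenta to $|p|\le2g^{-4}$ and expand $v$ in plane waves. By translation invariance, momentum conservation can be dropped from the sums. Split each field into its particle and hole parts. Then $L^{-2}\langle{:}\mathbb V[v]{:}\rangle$ becomes an integral, of mass $C\eta$, of expectations of normal ordered products of four operators $c[f]$ or $c[f]^*$ as in Lemma \ref{lem:kin}. The hole operators have norm at most $C$.

Products with two creation operators are $O(\kappa Y^2)$ by \eqref{eq:pair}.

Suppose that three operators are of the same type. At least one of them belongs to a hole, because the interaction creates at most two particles and annihilates at most two. We bound that operator by its norm. We apply the second bound in \eqref{eq:pair} to the other two, and the first bound to the fourth operator. This gives $O(\kappa^{1/2}Y^{3/2})$.

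The products of four creation operators add up to $\mathbb V[\one_{p',q'\notin F}\one_{p,q\in F}\,v]$, and those of four annihilation operators to its adjoint. The difference between this indicator and $\cX$ is a sum of four products, each with one factor supported in $|\xi|\le2\delta$. The corresponding field has norm $O(\delta^{1/2})$. We bound this field and one further hole field by their norms, and apply \eqref{eq:pair} to the remaining two. This gives $O((\delta\kappa)^{1/2}Y)$.
\end{proof}

\begin{proposition}\label{pro:square}
For $\frac12\le\theta\le1$ and large $L$,
\[
\theta\int_{|\xi_p|>\delta}|\xi_p|\nu_p+L^{-2}\langle Q+Q^*\rangle\ge-\frac1\theta\int_{p,q,p'}Db^2-C\eps^2Y^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\mathbb H_0=\sum_p|\xi_p|c_p^*c_p$. The operator $B$ commutes with every $c_p^*$, so $Q=[\mathbb H_0,B]=\sum_p|\xi_p|c_p^*R_p$. Also $R_p=0$ for $|\xi_p|\le\delta$. The inequality
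\[
\sum_{|\xi_p|>\delta}|\xi_p|\,(\theta c_p+R_p)^*(\theta c_p+R_p)\ge0
\]
therefore bounds the left side of the claim from below by $-\theta^{-1}\int_p|\xi_p|\langle R_p^*R_p\rangle$. By Lemmas \ref{lem:packet}(b) and \ref{lem:kin}, we may take this expectation in $\Omega$, with an error $C\eps^2Y^{1/2}$. In $\Omega$ the integral equals $L^{-2}\langle B\Omega,\mathbb H_0B\Omega\rangle=\int Db^2$.
\end{proof}

\subsection{Lower bound: conclusions}

Since $\int_p(n_p-\one_F)=o(1)$, we have $L^{-2}\langle\mathbb K\rangle=\frac1{8\pi}+X+o(1)$.

Consider the one-body term in \eqref{eq:wick}. For $|p|\le2$ and $q\in F$,
\[
v(p,q;p,q)=t_W(k)+K(k,k)+O(g^8)=gt_1(k)+O(g^2\kappa).
\]
Thus $\Sigma-g\bar S=g\varsigma+O(g|\xi|+g^2\kappa)$ in the shell $|\xi|\le\delta$. Everywhere, $|\Sigma-g\bar S|\le C\eta$. Using $\int_p\nu_p\le CY$ and $g\le Y$, we get
\[
\int_p\Sigma\,(n_p-\one_F)=g\int_{|\xi_p|\le\delta}\varsigma\,(n_p-\one_F)+O(\eta\delta^{-1}Y^2)+o(1).
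\]

The errors that depend on the state now add up to
\[
C\Big(\eta(\delta^{-1}+\kappa)Y^2+\eta\kappa^{1/2}Y^{3/2}+\eps^2Y^{1/2}+\eta(\delta\kappa)^{1/2}Y\Big).
\]
Since $Y\ge g$, the first three terms are at most $Cg^{1/12}\kappa^4Y^2\le\frac12\sqrt\delta\,Y^2$. The last is at most $\frac12\sqrt\delta\,Y^2+C\sqrt\delta\,\eta^2\kappa$. The total is therefore at most $\sqrt\delta\,X+C\cE$.

Take $\theta=1-2\sqrt\delta$ and write $X=\theta X+2\sqrt\delta\,X$. The part of $\theta X$ outside the shell is used in Proposition \ref{pro:square}. The part inside combines with the one-body term, and \eqref{eq:def} gives
\[
\int_{|\xi_p|\le\delta}(\theta\xi_p+g\varsigma)(n_p-\one_F)=-\frac{g^2}\theta\mathcal D+Z+o(1),\qquad
Z=\int_{|\xi_p|\le\delta}|\theta\xi_p+g\varsigma|\,|n_p-\one_{F_{g/\theta}}| .
\]
By Lemma \ref{lem:second}, both factors $1/\theta$ can be replaced by $1$ at a cost $O(\cE)$. On the support of $\cX$ we have $v=\hat j(k')T+O(g^2\kappa)\one_{|p'|\le5}$, so
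\[
\int Db^2=\int\frac{(\cX\hat j(k')T)^2}D+O(g^3\kappa^3).
\]
Inserting these results into \eqref{eq:wick} and applying Lemma \ref{lem:second}, we arrive at
\begin{equation}\label{eq:lower}
L^{-2}\langle H_N\rangle\ge e_*+\sqrt\delta\,X+Z-C\cE+o(1).
\end{equation}
The term $o(1)$ does not depend on $\Gamma$. In particular, $e(\rho)\ge e_*-C\cE$.

\section{Upper bound}\label{sec:upper}

\noindent\textbf{Ideas of the proof.} We first pass from $V$ to $W_+$, at the price of slightly more particles. For $W_+$ we apply $e^{B^*-B}$ to the Slater determinant of the deformed sea. Each commutator with the generator gains a factor $\eps$, whereas $\|W_+\|_1$ is only of order $1/\delta$. A Taylor expansion to second order is therefore enough.

In this section $W=W_+$ and $N'=\lceil(1+2\ell^2)N\rceil$. We write $H'$ for the Hamiltonian \eqref{eq:H} with $N'$ particles and potential $W$.

\subsection{Removal of the singularity}

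The next argument is a variant of geometric localization in Fock space (see \cite{Lew}), applied to pairs of particles.

\begin{proposition}\label{pro:core}
For every smooth normalized $\Phi\in\bigwedge^{N'}L^2(\Lambda)$, one has $\min(E_L(N),N)\le\langle\Phi,H'\Phi\rangle$.
\end{proposition}

\begin{proof}
For a graph $G$ on $\{1,\dots,N'\}$ set
\[
\Theta_G=\prod_{\{i,j\}\in G}\theta_1(x_i-x_j)\prod_{\{i,j\}\notin G}\theta_0(x_i-x_j),
\]
with distances taken on the torus. Let $\mathcal P$ be the number of pairs at distance at most $2\ell$. Then $\sum_G\Theta_G^2=1$. Moreover $\sum_G|\nabla\Theta_G|^2\le6\ell^{-2}\mathcal P$, because the terms that involve two different pairs vanish by $\theta_0\nabla\theta_0+\theta_1\nabla\theta_1=0$.

Let $n_G$ be the number of isolated vertices of $G$. The function $\Theta_G\Phi$ is antisymmetric in their coordinates. On its support they are at distance at least $\ell$ from each other, where $W_0=V$. Freeze the other coordinates and drop the nonnegative terms of the energy that involve them. Since $W_+-W_0$ contributes $7\ell^{-2}\mathcal P$, the IMS formula gives
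\[
\langle\Phi,H'\Phi\rangle\ge\sum_G\big\langle\Theta_G\Phi,\big(E_L(n_G)+\ell^{-2}\mathcal P\big)\Theta_G\Phi\big\rangle .
\]
The energy $E_L(n)$ is nonnegative and increasing in $n$, because $V\ge0$. So if $n_G\ge N$, then $E_L(n_G)\ge E_L(N)$. If $n_G<N$, then $G$ has at least $(N'-N)/2\ge\ell^2N$ edges. In that case $\ell^{-2}\mathcal P\ge N$ on the support of $\Theta_G$.
\end{proof}

\subsection{Propagation estimates}

Let $F'$ consist of $N'$ lattice momenta with the smallest values of $\xi_p+g\varsigma(p)$, and let $\Omega'$ be their Slater determinant. As $L\to\infty$, $F'$ fills the set $\{\xi_p+g\varsigma\le2\ell^2\}$, which we also call $F'$. It differs from $F$ only where $|\xi|\le Cg$.

The kernel $v=M\hat j(k')T$ is admissible by \eqref{eq:wiener}. With $b$ and $B$ from \eqref{eq:B}, let
\[
\mathbb A=B^*-B,\qquad \Phi_\lambda=e^{\lambda\mathbb A}\Omega',\qquad E(\lambda)=L^{-2}\langle\Phi_\lambda,H'\Phi_\lambda\rangle .
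\]
The vectors $\Phi_\lambda$ have $N'$ particles and a definite total momentum. They involve only finitely many plane waves. Since $Cg<\delta$, the operator $B$ creates two particles and two holes also relative to $F'$.

\begin{proposition}\label{pro:taylor}
For $0\le\lambda\le1$ one has $|E'''(\lambda)|\le C\eps^3/\delta\le C\cE$.
\end{proposition}

\begin{proof}
Write $\operatorname{ad}O=[O,\mathbb A]$. By Lemma \ref{lem:packet}(a) and the Leibniz rule, $\operatorname{ad}^na(x)$ is a packet polynomial of mass $C\eps^n$ for $n=1,2,3$. Each term of $\operatorname{ad}^n(a(y)a(x))$ contains at most one of the unbounded fields $a(x)$, $a(y)$. Anticommute it to the right. This produces only bounded numbers, and $\|a(x)\Phi_\lambda\|^2=N'/L^2\le C$. Hence
\[
\big\|\partial_\lambda^n\,e^{-\lambda\mathbb A}a(y)a(x)\Phi_\lambda\big\|=\big\|\operatorname{ad}^n(a(y)a(x))\,\Phi_\lambda\big\|\le C\eps^n,\qquad n=1,2,3 .
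\]
Integrating from $\lambda=0$ gives the same bound for $n=0$. Consequently, uniformly in the positions,
\[
\big|\partial_\lambda^n\langle\Phi_\lambda,a^*(z_1)a^*(z_2)a(z_3)a(z_4)\Phi_\lambda\rangle\big|\le C\eps^n,\qquad n\le3 .
\]
By \eqref{eq:pot}, the third derivative of the potential energy per area is at most $C\|W\|_1\eps^3$. The first derivative of the kinetic energy per area is $-2L^{-2}\operatorname{Re}\langle\Phi_\lambda,\mathbb V[\cX v]\Phi_\lambda\rangle$. Expanding $\cX v$ in plane waves and using Lemma \ref{lem:packet}(c), we bound its second derivative by $C\eps^3$. Finally, $\eps^3/\delta=g^{7/3}\kappa^6$.
\end{proof}

\subsection{Upper bound: conclusions}

We have $B^*\Omega'=0$ and $B^*B\Omega'=\|B\Omega'\|^2\Omega'$. Also $\langle B^2\Omega',H'\Omega'\rangle=0$, since $H'$ moves at most two particles. Therefore
\[
L^2E'(0)=-2\operatorname{Re}\langle B\Omega',H'\Omega'\rangle,\qquad \tfrac12L^2E''(0)=\big\langle B\Omega',(H'-L^2E(0))B\Omega'\big\rangle .
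\]
Define $\tilde\omega_{pq}(x)=\int_{p'}s_{k'}(x)\,b(p',q';p,q)$. The part of $\Psi[s_k(x)]$ that annihilates two particles outside $F'$ maps $B\Omega'$ to $\Psi[\tilde\omega_{pq}(x)]\Omega'$. For antisymmetric $f$ we have $\|\Psi[f]\Omega'\|^2=2\int_{p,q\in F'}|f|^2$. So \eqref{eq:pot} gives
\[
E(0)=\int_{p\in F'}|p|^2+\int_{p,q\in F'}\int Ws_k^2,\qquad E'(0)=-2\int_{p,q\in F'}\int Ws_k\tilde\omega_{pq}.
\]

To compute $\frac12E''(0)$, normal order $H'$ relative to $F'$. The kinetic energy contributes $\int Db^2$. The scattering of the two particles contributes $\int_{p,q}\int W\tilde\omega_{pq}^2$. The only other terms that preserve the number of excitations are the one-body, hole-hole and particle-hole terms.

These are small. Indeed, \eqref{eq:d} gives $|\int Ws_{k'}s_k|\le C\eta\langle k\rangle$, so the one-body term is $O(\eta\langle p'\rangle)$ on a configuration $(p',q';p,q)$. The other two terms connect such a configuration to $O(L^2)$ others. Their matrix elements are $O(L^{-2}\eta\langle p'\rangle)$, and the momentum transfer is bounded. Since $|b|\le C\eta\delta^{-1}\langle p'\rangle^{-2}$, Schur's test bounds all three contributions by
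\[
C\eta\int_{p,q,p'}\langle p'\rangle\,b^2\le C\eta^3\delta^{-2}.
\]

We now use Proposition \ref{pro:taylor} and let $L\to\infty$. The kernel $b$ is continuous with compact support, so the Riemann sums converge, and
\begin{equation}\label{eq:up}
\limsup_{L\to\infty}E(1)\le\int_{p\in F'}|p|^2+\int_{p,q\in F'}\Big(\int W(s_k-\tilde\omega_{pq})^2+\int_{p'}Db^2\Big)+C\cE .
\end{equation}
Put $r_{pq}=\tilde\omega_{pq}-\omega_k$. By \eqref{eq:TK}, the bracket equals
\[
t_W(k)+K(k,k)-\int_{p'}(2Tb-Db^2)+\int Wr_{pq}^2 .
\]
Since $0\le\cX\hat j\le1$, we have $2Tb-Db^2\ge(\cX\hat jT)^2/D$.

It remains to estimate $r_{pq}$. Fourier inversion gives $\omega_k=\int_{k'}s_{k'}T/(2|k'|^2)$. Whenever $\chi_-(p)\chi_-(q)\ne0$, it follows that $\tilde\omega_{pq}=\chi_-(p)\chi_-(q)(\omega_k+r')$ with
\[
r'(x)=\int_{k'}s_{k'}(x)\,T(k',k)\Big(\frac{\chi_+(p')\chi_+(q')\hat j(k')}D-\frac1{2|k'|^2}\Big).
\]
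By Lemma \ref{lem:scat}(b), the region $|k'|\le4$ contributes $O(\eta\delta^{-1}\min(|x|,1))$. For $|k'|>4$, the last bracket is $O(|k'|^{-4})+(\hat j(k')-1)/(2|k'|^2)$. Its first part contributes $O(\eta\min(|x|,1))$. Its second part contributes $O(g^4\|\tau_k\|_2)=O(g^3)$, by Cauchy--Schwarz. Thus $\int Wr'^2\le C\eta^3\delta^{-2}$.

The pairs $p,q\in F'$ with $\chi_-(p)\chi_-(q)\ne1$ have measure $O(\delta)$. For them, Lemma \ref{lem:scat}(a) gives $\int Wr_{pq}^2\le Cg^2\kappa$. Altogether, $\int_{p,q\in F'}\int Wr_{pq}^2=O(\cE)$.

Finally we replace $F'$ by $F$ in \eqref{eq:up}. The terms containing $b$ do not change. Since $t_W(k)+K(k,k)=gt_1(k)+O(g^2\kappa)$, the other terms with $F'$ exceed those with $F$ by
\[
\int_p\big(|p|^2+gS(p)\big)(\one_{F'}-\one_F)+O(g^3\kappa)=-g^2\mathcal D+O(\ell^2+g^3\kappa),
\]
where we used \eqref{eq:def}. Lemma \ref{lem:second} now gives $\limsup E(1)\le e_*+C\cE$. This is smaller than $\rho$, so the minimum in Proposition \ref{pro:core} equals $E_L(N)$ for large $L$. Together with \eqref{eq:lower}, we have proved
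\begin{equation}\label{eq:both}
e(\rho)=e_*+O(\cE).
\end{equation}

\section{Proof of Theorem \ref{thm:energy}}\label{sec:coef}

\subsection{Expansion of the scattering energy}

Fix a unit vector $k$ and write $r=|x|$. Let $U(\phi)$ be the solution of $-U''=w\,k\cdot(\cos\phi,\sin\phi)$ with $U(\phi+\pi)=-U(\phi)$. As a function on $\R^2\setminus\{0\}$, it satisfies $-\Delta U=wr^{-3}k\cdot x$.

Let $\chi_0\in C_c^\infty(\R^2)$ be radial and equal to $1$ near the origin. The function $wr^{-3}s_k+\Delta(\chi_0U)$, computed for $x\ne0$, is odd, bounded and $O(r^{-3})$ at infinity. By Hardy's inequality it equals $-\Delta u_0$ for some $u_0\in\mathcal H$, and $u_0\in C^1$ by elliptic regularity. Put $u=\chi_0U+u_0$ and $\tilde u=u-U$. Then $\tilde u$ is odd and $C^1$, and
\[
-\Delta\tilde u=wr^{-3}(s_k-k\cdot x),\qquad \int r^{-3}\tilde u^2\le C .
\]
Near the origin, $|\nabla u|^2=U'^2/r^2+O(1/r)$. So there is a number $\mathfrak b(k)$ such that
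\begin{equation}\label{eq:b}
2\int_{r>y}|\nabla u|^2=-\alpha(k)\log y+\mathfrak b(k)+O(y)\quad(y\to0),\qquad \alpha(k)=2\int_0^{2\pi}U'^2\,d\phi .
\end{equation}
For odd $\varphi\in H^1_{\rm loc}$ let
\[
\mathcal M_g(\varphi)=2\int|\nabla\varphi-g\one_{r>g}\nabla U|^2+\int V\varphi^2-2\int_{r<g}V\,(k\cdot x)\,\varphi .
\]
Cauchy--Schwarz gives $\int V\varphi^2\le2\mathcal M_g(\varphi)+Cg^2$. By scaling, $\inf\mathcal M_g=g^2\mathfrak a(k)$ with $\mathfrak a(k)$ bounded and independent of $g$. We extend $\alpha$ and $t_2=\mathfrak a-\mathfrak b$ to functions on $\R^2$ that are homogeneous of degree two.

\begin{lemma}\label{lem:two}
For $0<|k|\le1$,
\[
t_V(k)=gt_1(k)+g^2\big(\alpha(k)\log(g|k|)+t_2(k)\big)+O(g^{5/2}).
\]
\end{lemma}

\begin{proof}
By scaling, $t_V(k)$ depends only on $gk$, so we may take $|k|=1$. The vector field $J=\nabla\tilde u+\one_{r>g}\nabla U$ is square integrable. Since $\nabla U$ is tangent to circles, $-2g\operatorname{div}J=V(s_k-\one_{r<g}k\cdot x)$. The functional in \eqref{eq:t} therefore equals
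\[
gt_1(k)+2\int|\nabla\omega-gJ|^2-2g^2\int|J|^2+\int V\omega^2-2\int_{r<g}V\,(k\cdot x)\,\omega .
\]
In terms of $\varphi=\omega-g\tilde u$, this is
\[
gt_1(k)-2g^2\int_{r>g}|\nabla u|^2+\mathcal M_g(\varphi)+\int V(\omega^2-\varphi^2)+O(g^3).
\]
The substitution is a bijection between the functions of finite energy for the two problems. As $\int V\tilde u^2\le Cg$,
\[
\Big|\int V(\omega^2-\varphi^2)\Big|\le g^{1/2}\int V\varphi^2+Cg^{5/2}\le2g^{1/2}\mathcal M_g(\varphi)+Cg^{5/2}.
\]
Take the infimum and use \eqref{eq:b}.
\end{proof}

Let $d$ be the distance between two independent uniform points of $F$. It has density $\frac{4d}\pi\big(\arccos\frac d2-\frac d2\sqrt{1-d^2/4}\big)$, and its moments are
\[
\mathbb E\,d^s=\frac{2\,\Gamma(s+3)}{(s+2)\,\Gamma(s/2+2)\,\Gamma(s/2+3)}.
\]
In particular,
\begin{equation}\label{eq:mom}
\mathbb E\,d=\frac{128}{45\pi},\qquad \mathbb E\,d^2=1,\qquad \mathbb E\,d^2\log d=\frac16 .
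\end{equation}
The mean of $t_1$ over the unit circle is $4\pi w_0$. Expanding $U$ in a Fourier series shows that the mean of $\alpha$ is $2\pi\sum_n|w_n|^2/(2n+1)^2$. Inserting Lemma \ref{lem:two} into \eqref{eq:estar} and \eqref{eq:both}, with $|k|=d/2$, we obtain \eqref{eq:main} with
\begin{equation}\label{eq:A}
A(w)=8\pi\Big(\int_{p,q\in F}\big(\alpha(k)\log|k|+t_2(k)\big)+\mathcal I-\mathcal D\Big).
\end{equation}

\subsection{The constant for perpendicular dipoles}

Let $w=1$. Then $\mathcal D=0$ and $T_1=2\pi(|k'+k|-|k'-k|)$. For $k=(1,0)$ we have $U=\cos\phi$ and $\alpha=2\pi$.

\begin{lemma}\label{lem:t2}
For $w=1$ one has $t_2(k)=2\pi|k|^2(3\gamma-3+2\log2)$.
\end{lemma}

\begin{proof}
Take $k=(1,0)$. To find $\mathfrak a$ we set $g=1$. As in \cite{LuS}, the equation $z''+z'/r-z/r^2=z/r^3$ is solved by the Bessel function
\[
z(r)=2K_2(2/\sqrt r)=r-1+\frac{\frac34-\gamma+\frac12\log r}r+O\Big(\frac{\log r}{r^2}\Big)\qquad(r\to\infty),
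\]
which vanishes to all orders at $0$. Thus $\varphi=(r-z)\cos\phi$ solves the Euler--Lagrange equation of the convex functional $\mathcal M_1$ and is its minimizer. Integration by parts gives
\[
\mathfrak a=\lim_{R\to\infty}\Big(2\pi\log R-\int_{r<R}V\,(k\cdot x)\,\varphi\Big)=2\pi\lim_{R\to\infty}\Big(\log R-\int_0^R\frac{r-z}r\,dr\Big)=2\pi(2\gamma-1).
\]
In the last step we used $z/r=(r^2z'-rz)'$.

To find $\mathfrak b$, put $\varrho=|k'|^2$. The angular mean of $T_1^2$ is $8\pi^2\mathcal N(\varrho)$, where $\mathcal N(\varrho)$ is the mean of $1+\varrho-|1-\varrho e^{i\psi}|$ over $\psi$. An elementary integration gives, as $R\to\infty$,
\[
\int_0^R\frac{1+\varrho-|1-\varrho e^{i\psi}|}\varrho\,d\varrho-(1+\cos\psi)(1+\log R)\ \to\ (1-\cos\psi)\log\frac{1-\cos\psi}2 .
\]
The right side has mean $1-2\log2$. Hence, up to an error that vanishes as $R\to\infty$,
\begin{equation}\label{eq:vac}
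\int_{|k'|<R}\frac{T_1^2}{2|k'|^2}=\pi\int_0^{R^2}\frac{\mathcal N(\varrho)}\varrho\,d\varrho=2\pi(\log R+1-\log2).
\end{equation}
By an integration by parts, the left side of \eqref{eq:b} is $\int2r^{-3}(s_k-\one_{r<y}k\cdot x)\,u+O(y)$. Let $\phi'$ be the polar angle of $k'$, and let $I(x)=\int_0^xJ_1(t)\,dt/t$. By Parseval's identity, the last integral equals
\[
\int_{k'}\frac{T_1}{2|k'|^2}\big(T_1-4\pi\cos\phi'\,I(y|k'|)\big).
\]
Since $T_1=4\pi\cos\phi'+O(\langle k'\rangle^{-1})$, the second part, restricted to $|k'|<R$, is $-2\pi\int_0^{yR}I(x)\,dx/x$ up to an error that vanishes with $y$, uniformly in $R$. The formula $\int_0^\infty t^{s-1}J_1(t)\,dt=2^{s-1}\Gamma(\frac{1+s}2)/\Gamma(\frac{3-s}2)$ and its derivative at $s=0$ give
\[
\int_0^{x_0}I(x)\,\frac{dx}x-\log x_0\ \to\ \gamma+\log2-1\qquad(x_0\to\infty).
\]
Combining this with \eqref{eq:vac}, we find $\mathfrak b=2\pi(2-\gamma-2\log2)$.
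\end{proof}

\begin{lemma}\label{lem:I}
For $w=1$ one has $(2\pi)^4\,\mathcal I=2\pi^3-\pi\big(10+7\zeta(3)-\frac83\mathbf G\big)$.
\end{lemma}

\begin{proof}
Write $1/D$ as the limit of $D/(D^2+y^2)$ for $y\to0$, and expand
\[
\one_{p',q'\notin F}=1-\one_F(p')-\one_F(q')+\one_F(p')\one_F(q').
\]
The last term gives zero, by the exchange of $(p,q)$ and $(p',q')$. The first term, together with $1/(2|k'|^2)$, gives a multiple of the principal value of $\int_0^\infty\mathcal N(\varrho)\,d\varrho/(\varrho(1-\varrho))$. This vanishes because $\mathcal N(1/\varrho)=\mathcal N(\varrho)/\varrho$.

The two middle terms are equal. Write $p=p'+r_1e_1$ and $q=p'+r_2e_2$, with unit vectors $e_1,e_2$ at angle $\theta$. Then $D=2r_1r_2\cos\theta$ and $T_1^2=4\pi^2(r_1-r_2)^2$. For fixed $r_1,r_2$, the measure of the allowed $p'$ is Lipschitz in $\theta$. The limit $y\to0$ is therefore a principal value in $\theta$.

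For $p'\in F$, the variable $r_i$ ranges from $0$ to $R_i=\sigma_i-b_i$, where $b_i=p'\cdot e_i$ and $\sigma_i=(1-|p'|^2+b_i^2)^{1/2}$. Integrating over $r_1,r_2$ and using their symmetry, we get
\[
(2\pi)^4\,\mathcal I=\text{p.v.}\iint\frac{de_1\,de_2}{\cos\theta}\int_Fdp'\,\Big(\frac23R_1^3R_2-\frac12R_1^2R_2^2\Big).
\]
Only the part that is odd in each $e_i$ contributes. The odd parts of $R$, $R^2$ and $R^3$ are $-b$, $-2b\sigma$ and $-3(1-|p'|^2)b-4b^3$. Since $\text{p.v.}\int b_2\,de_2/\cos\theta=2\pi b_1$, the first term gives $\int_F4\pi^2|p'|^2dp'=2\pi^3$. Thus
\begin{equation}\label{eq:IP}
(2\pi)^4\,\mathcal I=2\pi^3-8\pi\int_0^\pi\frac{\mathcal W(\theta)}{\cos\theta}\,d\theta,\qquad \mathcal W(\theta)=\int_Fb_1b_2\sigma_1\sigma_2\,dp' .
\end{equation}

Define $\alpha_i\in[-\frac\pi2,\frac\pi2]$ by $p'\cdot e_i^\perp=\sin\alpha_i$, so that $\sigma_i=\cos\alpha_i$. In the variables $\mu=\alpha_1-\alpha_2$ and $\nu=\alpha_1+\alpha_2$, the disc is the rectangle $|\mu|\le\theta$, $|\nu|\le\pi-\theta$. With $x=\cos\mu$ and $x'=\cos\nu$,
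\[
\mathcal W(\theta)=\frac1{2\sin^3\theta}\int_0^\theta d\mu\int_0^{\pi-\theta}d\nu\,(x+x')^2\Big(\cos\theta\,(1-xx')-\frac{1+\cos^2\theta}2\,(x-x')\Big).
\]
The integrand is a trigonometric polynomial. With $\Pi(\theta)=\theta(\pi-\theta)/\sin\theta$, its integration gives
\[
\frac{\mathcal W(\theta)}{\cos\theta}=\frac{\Pi''+\Pi}8+\frac{\sin\theta}3+\frac{\pi-2\theta}{24}\Big(2\cos\theta-\frac1{\cos\theta}\Big).
\]
We have $\Pi'(\pi)-\Pi'(0)=2$ and $\int_0^\pi(\pi-2\theta)\cos\theta\,d\theta=4$, as well as the classical integrals
\[
\int_0^\pi\Pi\,d\theta=7\zeta(3),\qquad \int_0^\pi\frac{\pi-2\theta}{\cos\theta}\,d\theta=8\mathbf G .
\]
So the integral in \eqref{eq:IP} equals $\frac54+\frac78\zeta(3)-\frac13\mathbf G$.
\end{proof}

By \eqref{eq:mom}, \eqref{eq:A} and the last two lemmas,
\[
4A(1)=\Big(\frac16+\log2+3\gamma-3\Big)+\Big(4-\frac{20+14\zeta(3)-\frac{16}3\mathbf G}{\pi^2}\Big).
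\]
This is $\log c$ with $c$ as in \eqref{eq:c}, and Theorem \ref{thm:energy} is proved.

\section{Proof of Theorem \ref{thm:sea}}\label{sec:sea}

Apply \eqref{eq:lower} to the translation average of $\psi_L$. By \eqref{eq:both} and the assumption on the energy, for large $L$,
\[
\sqrt\delta\,X+Z\le C\cE .
\]
Recall that $\theta=1-2\sqrt\delta$. Outside the shell $|\xi|\le\delta$, the sets $F_{g/\theta}$ and $F$ agree. The integral of $|n_p-\one_{F_{g/\theta}}|$ over that region is therefore at most $X/\delta\le C\cE\delta^{-3/2}$.

Inside the shell, the set where $|\theta\xi_p+g\varsigma|\le\cE^{1/2}$ has measure $O(\cE^{1/2})$. The rest of the shell contributes at most $Z/\cE^{1/2}$. Finally, $F_{g/\theta}$ and $F_g$ differ by a set of measure $O(g\sqrt\delta)$. Hence
\[
\limsup_{L\to\infty}\int_p|n_p-\one_{F_g}|\le C\big(\cE\delta^{-3/2}+\cE^{1/2}+g\sqrt\delta\big)\le Cg^{1+1/100}.
\]

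For tilted dipoles, $w=w_0-\frac32\sin^2\vartheta\cos2\phi$, and so $t_1(k)=2\pi|k|(2w_0-\sin^2\vartheta\cos2\phi_k)$, where $\phi_k$ is the polar angle of $k$. Let $|p|=1$. If $p-q$ makes an angle $\psi$ with $p$, then $q\in F$ means $|p-q|\le2\cos\psi$. Therefore
\[
\varsigma(p)=-\frac{\sin^2\vartheta\cos2\phi}{2\pi}\int_{-\pi/2}^{\pi/2}\frac83\cos^3\psi\,\cos2\psi\,d\psi=-\frac{16}{15\pi}\sin^2\vartheta\cos2\phi .
\]
This gives the stated form of $F_g$ and completes the proof. \qed

\end{document}
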